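# On the Gaussianity of the Mutual Information of OFDM-Based Spatial Multiplexing: Exact Variance and Outage Error Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mutual information of MIMO-OFDM over spatially uncorrelated Rayleigh fading. McKay, Smith, Suraweera and Collings computed its variance and proposed a Gaussian outage approximation, which they tested by simulation. We reduce the variance to one positive series with closed-form coefficients, and we determine exactly when the Gaussian approximation is asymptotically valid. For tap powers $w_p$, it is valid if and only if $D=N_tN_r\sum_p w_p^2/\max_p w_p^2$ tends to infinity. No condition is placed on the SNR, the antenna ratio, the number of subcarriers or the delay profile. The error is $O(D^{-1/2})$ at bounded SNR, and also at all SNRs for any fixed non-square array. This order is optimal. For large square arrays at high SNR, the error can be logarithmic in $D$.

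## I. Introduction

When a codeword sees a single fading realization, performance is governed by the distribution of the mutual information. For flat-fading multiple-input multiple-output (MIMO) channels, this distribution is well understood. Central limit theorems hold for proportionally growing arrays at fixed signal-to-noise ratio (SNR) [2], now including correlated non-Gaussian fading [3]. Cumulant expansions show that square arrays are much less Gaussian at high SNR than rectangular ones [4].

Orthogonal frequency-division multiplexing (OFDM) is harder, because the subcarriers are dependent. Gaussian approximations were derived for single-antenna links in [5], for long multiple-input single-output channels in [6], and for large arrays by the replica method in [7]. For finite arrays and arbitrary delay profiles, the closest work is that of McKay *et al.* [1]. Their main theorem gives the exact variance through sums of determinants containing Meijer-G functions and infinite series. They give no error bound for the resulting outage approximation.

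In this paper we strengthen that theorem to a statement about the whole distribution. We first obtain a determinant-free variance formula. We then use it to prove a necessary and sufficient condition for Gaussianity, with an error bound that is uniform in every system parameter. To our knowledge, no such condition or bound was known. Finally, we find the optimal order of the error outside the regime of nearly square arrays at high SNR.

Several tools are borrowed. The variance series starts from the two-matrix eigenvalue density of Wang and Abdi [8]. The rate bounds use the second-order Poincaré method of Chatterjee [9], and an integration by parts in the spirit of Nourdin, Nualart and Peccati [10]. Row-by-row martingales are a classical approach to a single log-determinant; see [11]. Moving the regularization along with the martingale imitates the method of characteristics in random matrix theory. Lemma 1(b) is close to ideas of Breuer and Duits [12].

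Section II gives the model, Section III treats the variance, and Section IV treats the distribution and the outage capacity. All proofs are in the appendices.

We write $|\cdot|$ for the Frobenius norm, $\|X\|_q=(E|X|^q)^{1/q}$, and $\operatorname{av}_k=N^{-1}\sum_{k=0}^{N-1}$. The standard normal c.d.f. is $\Phi$, and $\imath=\sqrt{-1}$. Unless stated otherwise, $C$, $c$ and the constants implied by $\lesssim$ are positive and absolute.

## II. OFDM-Based Spatial Multiplexing Systems

### A. Channel Model

The model is that of [1]. There are $N_t$ transmit antennas, $N_r$ receive antennas, $N$ subcarriers and $L\le N$ taps. The tap powers $w_p\ge0$ sum to one. Put $m=\min(N_t,N_r)$, $n=\max(N_t,N_r)$ and $\tau=n-m$.

Transposing if necessary, we take the taps $H[p]$ to be independent $m\times n$ matrices with i.i.d. $\mathcal{CN}(0,1)$ entries. The subcarrier matrices and their correlation coefficients are

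$$H_k=\sum_p\sqrt{w_p}\,H[p]\,e^{-2\pi\imath kp/N},\qquad \rho_d=\sum_pw_pe^{-2\pi\imath dp/N}. \tag{1}$$

### B. Mutual Information

Let $\gamma>0$ be the SNR, and put $\epsilon=N_t/\gamma$ and $f_\epsilon(H)=\ln\det(\epsilon I_m+HH^\dagger)$. With equal-power Gaussian inputs,

$$\mathcal I_{\rm ofdm}=\log_2(e)\,(F_\epsilon-m\ln\epsilon),\qquad F_\epsilon=\operatorname{av}_kf_\epsilon(H_k). \tag{2}$$

We usually drop the subscript $\epsilon$, and we write $\sigma^2=\operatorname{Var}F$. With $w_*=\max_pw_p$, define

$$S_j=\operatorname{av}_d|\rho_d|^{2j},\qquad D=\frac{mnS_1}{w_*^2}. \tag{3}$$

The $S_j$ are nonincreasing, and $S_1=\sum_pw_p^2\in[w_*^2,w_*]$. Hence $D\ge mn$. A uniform profile has $D=N_tN_rL$.

## III. Variance of the Mutual Information

### A. Exact Analysis at All SNRs

Let $\phi_\mu=\sqrt{\mu!/(\mu+\tau)!}\,L_\mu^\tau$ be the orthonormal Laguerre polynomials for the weight $\omega(x)=x^\tau e^{-x}$ on $(0,\infty)$, with $\phi_{-1}=0$. Put

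$$\beta_\mu=\sqrt{\mu(\mu+\tau)},\qquad q_\mu(s)=\int_0^\infty\frac{\phi_\mu(x)\omega(x)}{x+s}\,dx .$$

By polynomial division, $q_\mu(s)$ is a polynomial plus a polynomial multiple of $e^sE_1(s)$, where $E_1$ is the exponential integral.

**Theorem 1.** *For all system parameters,*

$$\operatorname{Var}(\mathcal I_{\rm ofdm})=(\log_2e)^2\sum_{j\ge1}c_jS_j,\qquad c_j=\sum_{\mu=\max(0,m-j)}^{m-1}g_{\mu,\mu+j}^2, \tag{4}$$

*where*

$$g_{\mu\nu}=\frac{\beta_\nu\phi_\mu(-\epsilon)q_{\nu-1}(\epsilon)-\beta_\mu\phi_{\mu-1}(-\epsilon)q_\nu(\epsilon)}{\nu-\mu}-\phi_\mu(-\epsilon)q_\nu(\epsilon). \tag{5}$$

*Each $c_j$ increases strictly with $\gamma$, and*

$$c_j\le\frac{\min(j,m)}{j^2},\qquad c_1\ge\frac{mn}{(\epsilon+2n)^2}. \tag{6}$$

*Proof:* See Appendix A. □

The profile enters only through $S_j$, and the antennas and SNR only through $c_j$. Stopping the series after $J$ terms leaves a remainder of at most $mS_{J+1}/J$. The theorem also proves that the variance is monotone in the SNR, which was observed numerically in [1].

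### B. Analysis at High SNR

**Corollary 1.** *As $\gamma\to\infty$, the variance increases to (4) with*

$$g_{\mu,\mu+j}^2=\frac1{j^2}\prod_{i=1}^j\frac{\mu+i}{\mu+i+\tau}. \tag{7}$$

*For square arrays, the limit is $(\log_2e)^2\sum_j\min(j,m)S_j/j^2$.*

*Proof:* Use (13) below and monotone convergence. □

## IV. Outage Approximation

### A. Validity of the Gaussian Approximation

For a random variable $X$, let $\tilde X=(X-EX)/\sqrt{\operatorname{Var}X}$ and $\Delta(X)=\sup_x|P(\tilde X\le x)-\Phi(x)|$. Then $\Delta=\Delta(\mathcal I_{\rm ofdm})$ is the largest error in outage probability made by the Gaussian approximation with the exact mean and variance. The following is our main result.

**Theorem 2.** *Every system with $D\ge3$ satisfies*

$$\Delta\le C\left(\frac{\ln\ln D}{\ln D}\right)^{1/3}. \tag{8}$$

*Conversely, for every $D_0$ there is $c(D_0)>0$ such that $\Delta\ge c(D_0)$ whenever $D\le D_0$. Hence, along any sequence of systems, with $N_t,N_r,N,(w_p)$ and $\gamma$ varying arbitrarily,*

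$$\Delta\to0\quad\Longleftrightarrow\quad D\to\infty .$$

*Proof:* See Appendix D. □

In particular, it is enough for either array to grow, whatever the SNR does. On the other hand, it is not enough for every tap to become weak. If one tap has power $L^{-1/2}$ and the others share the rest equally, then $D\le2mn$. With fixed arrays, the mutual information is then non-Gaussian in the limit $L\to\infty$.

### B. Rates of Convergence

**Theorem 3.** *The following bounds hold for all $N$ and all delay profiles.*

*(a) Let $\kappa=\min\{1+\gamma,(n/\tau)^2\}$ if $\tau\ge4$, and $\kappa=1+\gamma$ otherwise. Then $\Delta\le C\kappa^{3/2}D^{-1/2}$.*

*(b) If $m<n$, then $\Delta\le C(m,n)D^{-1/2}$ at all SNRs.*

*(c) If $m=n$, then $\Delta\le C(n,\delta)D^{-1/2+\delta}$ at all SNRs, for every $\delta>0$.*

*Parts (a) and (b) also hold in total variation.*

*Proof:* See Appendix C. □

**Theorem 4.** *For $D$ larger than an absolute constant:*

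*(a) Every system satisfies $\displaystyle\lim_{\gamma\to0}\Delta\ge c\,\frac{\sum_pw_p^3}{w_*S_1}\,D^{-1/2}$.*

*(b) The flat $n\times n$ channel satisfies $\lim_{\gamma\to\infty}\Delta\ge c(\ln D)^{-3/2}$.*

*Proof:* See Appendix E. □

The ratio in (a) equals $1$ for uniform profiles and is at least $2/3$ for exponential profiles. These are the two families used in [1], and the order $D^{-1/2}$ is optimal for both. Part (b) shows that no power of $D$ can replace the right side of (8).

### C. Outage Capacity

As in [1], define $\mathcal I_{{\rm out},q}$ by $P(\mathcal I_{\rm ofdm}\le\mathcal I_{{\rm out},q})=q$. The definition of $\Delta$ gives the following at once.

**Corollary 2.** *If $\bar\Delta$ is any of the above upper bounds and $\bar\Delta<q<1-\bar\Delta$, then*

$$\Phi^{-1}(q-\bar\Delta)\le\frac{\mathcal I_{{\rm out},q}-E[\mathcal I_{\rm ofdm}]}{\sqrt{\operatorname{Var}(\mathcal I_{\rm ofdm})}}\le\Phi^{-1}(q+\bar\Delta).$$

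## V. Conclusions

The single parameter $D$ decides whether the mutual information of MIMO-OFDM is asymptotically Gaussian, and this criterion holds over the whole parameter range. Two gaps remain in the rates. We have not closed the gap between the exponents $1/3$ in (8) and $3/2$ in Theorem 4(b), and we have not removed $\delta$ from Theorem 3(c). Numerical values of the constants have not been computed.

## Appendix A: Proof of Theorem 1

**Hermite expansion.** Let $u(H)$ be square integrable and *phase invariant*, meaning that $u(e^{\imath\theta}H)=u(H)$. Expand $u$ in Hermite polynomials of the real coordinates of $H$. Only even degrees occur. Let $u_j$ be the variance of the part of degree $2j$; we call the $u_j$ the *weights* of $u$.

Suppose that $H,H'$ have entrywise correlation $\rho$, and put $r=|\rho|^2$. By phase invariance we may take $\rho\ge0$. Mehler's formula then gives

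$$\operatorname{Cov}(u(H),u(H'))=\sum_{j\ge1}u_jr^j,\qquad \operatorname{Var}(\operatorname{av}_ku(H_k))=\sum_{j\ge1}u_jS_j\le S_1\operatorname{Var}u. \tag{9}$$

**Weights of a linear statistic.** By [8], for $0<r<1$ the unordered eigenvalues $\lambda_a,\lambda'_a$ of $HH^\dagger,H'H'^\dagger$ have joint density

$$\frac{r^{-m(m-1)/2}}{(m!)^2}\det[\phi_{b-1}(\lambda_a)]\det[\phi_{b-1}(\lambda_a')]\det\Big[\sum_\nu r^\nu\phi_\nu(\lambda_a)\phi_\nu(\lambda_b')\Big]\prod_a\omega(\lambda_a)\omega(\lambda'_a).$$

For an $m$-element set $I$ of nonnegative integers, let $\Psi_I=\det[\phi_\nu(\lambda_a)]_{\nu\in I}/\sqrt{m!}$. Put $I_0=\{0,\dots,m-1\}$ and $u=\sum_a\alpha(\lambda_a)$. The Cauchy–Binet formula gives

$$E[u(H)u(H')]=\sum_Ir^{\sum I-\sum I_0}\langle u\Psi_{I_0},\Psi_I\rangle^2 .$$

The term $I=I_0$ is $(Eu)^2$. By orthogonality, the other terms vanish unless $I$ is obtained by replacing one $\mu<m$ with one $\nu\ge m$. In that case the inner product is $\pm\int\alpha\phi_\mu\phi_\nu\omega$. Thus

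$$u_j=\sum_{\mu=\max(0,m-j)}^{m-1}\Big(\int\alpha\,\phi_\mu\phi_{\mu+j}\,\omega\Big)^2. \tag{10}$$

This proves (4) with $g_{\mu\nu}=g_{\mu\nu}(\epsilon)$, where $g_{\mu\nu}(s)=-\int\ln(s+x)\phi_\mu\phi_\nu\omega$ for $\mu<\nu$.

**Closed form.** Let $G_{\mu\nu}(s)=\int\phi_\mu\phi_\nu\omega/(x+s)$. The quotient $(\phi_\mu(x)-\phi_\mu(-s))/(x+s)$ has degree below $\mu$, so

$$G_{\mu\nu}(s)=\phi_\mu(-s)q_\nu(s)\qquad(\mu\le\nu). \tag{11}$$

Laguerre's equation gives $(x\omega(\phi_\mu'\phi_\nu-\phi_\mu\phi_\nu'))'=(\nu-\mu)\omega\phi_\mu\phi_\nu$. Integrate by parts and use $x\phi_\mu'=\mu\phi_\mu-\beta_\mu\phi_{\mu-1}$ to get

$$(\nu-\mu)g_{\mu\nu}=(\mu-\nu)G_{\mu\nu}-\beta_\mu G_{\mu-1,\nu}+\beta_\nu G_{\mu,\nu-1}.$$

By (11), this is (5).

**Bounds.** We claim that

$$0<G_{\mu\nu}(s)\le((\mu+1)s)^{-1/2}\qquad(\mu\le\nu). \tag{12}$$

Positivity follows from (11), since $\phi_\mu(-s)>0$ and $G_{\nu\nu}>0$.

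For the upper bound, take a real polynomial $P=\sum a_l\phi_l$. The three-term recurrence gives

$$Q(P):=\int(x+s)P^2\omega=\sum_l(y_l^2+sa_l^2),\qquad y_l=\sqrt{l+\tau+1}\,a_l-\sqrt{l+1}\,a_{l+1}.$$

Since $|y_l|\ge\sqrt{l+1}\,(|a_l|-|a_{l+1}|)$, we have

$$a_l^2-a_{l+1}^2\le\frac{2|a_ly_l|}{\sqrt{l+1}}\le\frac{y_l^2+sa_l^2}{\sqrt{(l+1)s}}.$$

Summing over $l\ge\mu$ yields $G_{\mu\mu}=\sup_Pa_\mu^2/Q(P)\le((\mu+1)s)^{-1/2}$. Cauchy–Schwarz then gives (12).

Now $g_{\mu\nu}(s)=\int_s^\infty G_{\mu\nu}$, so $g_{\mu\nu}$ is positive and strictly decreasing in $s$. Differentiate $\int L_\mu^\tau L_\nu^\tau\omega=0$ in $\tau$, using $\partial_\tau L_\nu^\tau=\sum_{l<\nu}L_l^\tau/(\nu-l)$. This gives

$$g_{\mu,\mu+j}(0)=\frac1j\prod_{i=1}^j\Big(\frac{\mu+i}{\mu+i+\tau}\Big)^{1/2}\le\frac1j, \tag{13}$$

which proves the first bound in (6). Together with (12), it also gives

$$0\le g_{\mu,\mu+j}(s)-g_{\mu,\mu+j}(s')\le\min\{1/j,\;2\sqrt{s'/(\mu+1)}\}\qquad(0\le s\le s'). \tag{14}$$

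Finally, by unitary invariance, the degree-two part of $f$ is a multiple of $|H|^2-mn$. Gaussian integration by parts and Cauchy–Schwarz give

$$\sqrt{mn\,c_1}=\operatorname{Cov}(f,|H|^2)=E\sum_a\frac{\lambda_a}{\epsilon+\lambda_a}\ge\frac{(E\sum_a\lambda_a)^2}{E\sum_a\lambda_a(\epsilon+\lambda_a)}=\frac{mn}{\epsilon+m+n}.$$

This proves the second bound in (6). □

## Appendix B: Auxiliary Lemmas

**Lemma 1.** *Let $H$ be an $s\times n$ standard complex Gaussian matrix, with $\tau'=n-s\ge0$. Put $\Lambda=\|(\epsilon I+HH^\dagger)^{-1}\|_{\rm op}$ and $A=\epsilon(\epsilon I+H^\dagger H)^{-1}$.*

*(a) We have $\Lambda\le1/\epsilon$ and $P(\Lambda>y)\le\big(e^2n/((\tau'+1)^2y)\big)^{\tau'+1}$. In particular, $\|\Lambda\|_4\lesssim n/\tau'^2$ if $\tau'\ge4$.*

*(b) We have $\operatorname{Var}\operatorname{tr}A\le1$, $\operatorname{Var}\operatorname{tr}A^2\le2$, and $\|\operatorname{tr}A-E\operatorname{tr}A\|_q\le C_q$ for all $q$.*

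*Proof:* (a) The one-point eigenvalue density is $\sum_{\mu<s}\phi_\mu^2\omega$, with parameter $\tau'$. Use the classical bound $|L_\mu^{\tau'}(x)|\le\binom{\mu+\tau'}{\mu}e^{x/2}$ and integrate. This gives $P(\lambda_{\min}\le x)\le(nx)^{\tau'+1}/((\tau'+1)!)^2$, and the claim follows.

(b) In any orthogonal polynomial ensemble of size $s$, the statistic $\sum_a\alpha(\lambda_a)$ has variance $|(I-\Pi)\alpha\Pi|^2$. Here $\Pi$ projects onto polynomials of degree below $s$. For $\alpha=\epsilon/(\epsilon+x)$, polynomial division shows that $(I-\Pi)\alpha\Pi$ has rank at most one. For $\alpha^2$ the rank is at most two. Both operators have norm at most one, which gives the variance bounds.

This argument applies to every weight, including $e^{t\alpha}\omega$. Hence $\frac{d^2}{dt^2}\ln Ee^{t\operatorname{tr}A}\le1$ for all real $t$. So $\operatorname{tr}A$ is sub-Gaussian with an absolute constant. □

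We regard complex matrices as real Euclidean vectors. Let $\Theta_k$ be the linear map from the taps to $H_k$. Then $\Theta_k\Theta_\ell^*$ is multiplication by $\rho_{k-\ell}$. Parseval's identity and duality give

$$\operatorname{av}_k|\Theta_kx|^2\le w_*|x|^2,\qquad|\operatorname{av}_k\Theta_k^*y_k|^2\le w_*\operatorname{av}_k|y_k|^2. \tag{15}$$

**Lemma 2.** *Let $u(H)$ be a centered matrix-valued function, and put $\bar u_k=\operatorname{av}_\ell\rho_{k-\ell}u(H_\ell)$. For $q\ge2$,*

$$\|\bar u_k\|_q\le C_q\sqrt{w_*S_1}\,\|u\|_q .$$

*Proof:* Realize the taps as the value at time one of a Brownian motion $B$. Each $\Theta_\ell B$ is a Brownian motion, so $u(H_\ell)=\int_0^1U_\ell\Theta_\ell\,dB$ for an adapted process $U_\ell$. Apply (15) to each output coordinate. The quadratic variation of the martingale representing $\bar u_k$ is then at most

$$w_*\operatorname{av}_\ell|\rho_{k-\ell}|^2\int_0^1|U_\ell|^2dt .$$

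Now use Minkowski's inequality in $L^{q/2}$, and the Burkholder–Davis–Gundy inequalities in both directions. Their constants do not depend on the dimension. □

**Lemma 3.** *If $\operatorname{Var}(X-X')\le\eta^3\operatorname{Var}X$, then $\Delta(X)\le\Delta(X')+C\eta$.*

*Proof:* We may assume that $\eta$ is small. Then $\|\tilde X-\tilde X'\|_2\lesssim\eta^{3/2}$, so $P(|\tilde X-\tilde X'|>\eta)\lesssim\eta$. The claim follows because $\Phi$ is Lipschitz. □

## Appendix C: Proof of Theorem 3

Rescale the real coordinates to unit variance, which affects only absolute constants. Let $\mathcal L$ be the Ornstein–Uhlenbeck generator. The Malliavin–Stein bound [13, Thm. 5.1.3] states that

$$d_{\rm TV}(\tilde F,\mathcal N(0,1))\le\frac{2\sqrt{\operatorname{Var}T}}{\sigma^2},\qquad T=\langle\nabla F,\nabla(-\mathcal L)^{-1}F\rangle. \tag{16}$$

Put $u=\nabla f$ and $v=\nabla(-\mathcal L)^{-1}f$. Mehler's formula gives $v(H)=\int_0^1E'u(tH+\sqrt{1-t^2}H')\,dt$, with $H'$ an independent copy of $H$. Both $u$ and $v$ are odd, hence centered. In the notation of Lemma 2, $T=\operatorname{av}_k\langle u(H_k),\bar v_k\rangle$, and

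$$\nabla T=\operatorname{av}_k\Theta_k^*\big(\nabla u(H_k)\bar v_k+\nabla v(H_k)\bar u_k\big). \tag{17}$$

**Part (a).** Up to a constant, $u=(\epsilon I+HH^\dagger)^{-1}H$. Direct differentiation gives

$$\|\nabla u\|_{\rm op}\lesssim\Lambda,\qquad|u|^2\lesssim\Lambda\min(m,|H|^2/\epsilon).$$

Hence $\|u\|_4^2\lesssim\|\Lambda\|_4\,mn/(n+\epsilon)$. By Jensen's inequality, $v$ and $\|\nabla v\|_{\rm op}$ satisfy the same $L^4$ bounds as $u$ and $\|\nabla u\|_{\rm op}$. The Poincaré inequality, (15), (17) and Lemma 2 now give

$$\sqrt{\operatorname{Var}T}\le\|\nabla T\|_2\lesssim w_*\sqrt{S_1}\,\|\Lambda\|_4\|u\|_4 .$$

Since $\sigma^2\ge c_1S_1$, (6) shows that the bound in (16) is at most $C((n+\epsilon)\|\Lambda\|_4)^{3/2}D^{-1/2}$. By Lemma 1(a),

$$\Delta\le d_{\rm TV}\lesssim\kappa_0^{3/2}D^{-1/2},\qquad\kappa_0=\min\{1+n/\epsilon,\;(n/\tau)^2\}, \tag{18}$$

where the second entry of the minimum is used only if $\tau\ge4$.

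If $m\ge n/4$, then $n/\epsilon\le4\gamma$. Otherwise $\tau\ge4$ and $(n/\tau)^2\le2$. Thus $\kappa_0\lesssim\kappa$, which proves (a).

**Lowering the SNR.** For $\epsilon\le\epsilon'\le1$, equations (9), (10), (14) and (6) give

$$\operatorname{Var}(F_\epsilon-F_{\epsilon'})\le mS_1\sum_j\min(4\epsilon',j^{-2})\lesssim m\sqrt{\epsilon'}\,S_1\lesssim n\sqrt{\epsilon'}\,\sigma^2, \tag{19}$$

with an absolute constant.

**Parts (b) and (c).** Constants may now depend on $m$, $n$ and the moment exponents. By (18) we may assume $\epsilon\le1$, so that $\sigma^2\gtrsim S_1$.

Since $\ln\det HH^\dagger\le f\le|H|^2$, all moments of $f$ are bounded. Meyer's inequalities [14, Sec. 1.5] state that $\nabla\mathcal L^{-1}$ and $\nabla^2\mathcal L^{-1}$ are bounded on $L^p$ for $1<p<\infty$. Hence all moments of $v$ and $\nabla v$ are bounded.

Let $V=\nabla(-\mathcal L)^{-1}T$. The Hermite expansion of $T$ shows that $\operatorname{Var}T=E\langle\nabla T,V\rangle$, and that $\|V\|_2^2$ and $\|\nabla V\|_2^2$ are at most $\operatorname{Var}T$. Insert (17). In the term containing $\nabla u(H_k)$, integrate by parts with $\partial_k=\Theta_k\nabla$ to remove the derivative from $u$. We obtain

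$$\operatorname{Var}T\lesssim\operatorname{av}_kE\Big[\big(|u(H_k)|(|H_k||\bar v_k|+|\partial_k\bar v_k|)+|\nabla v(H_k)||\bar u_k|\big)|\Theta_kV|+|u(H_k)||\bar v_k||\partial_k\Theta_kV|\Big].$$

By (15), $\operatorname{av}_k|\Theta_kV|^2\le w_*|V|^2$ and $\operatorname{av}_k|\partial_k\Theta_kV|^2\le w_*|\nabla V|^2$. Also,

$$|\partial_k\bar v_k|\le\operatorname{av}_\ell|\rho_{k-\ell}|^2|\nabla v(H_\ell)|,$$

and every moment norm of the right side is $O(S_1)=O(\sqrt{w_*S_1})$. Hölder's inequality and Lemma 2 therefore give $\sqrt{\operatorname{Var}T}\lesssim w_*\sqrt{S_1}\,\|u\|_q$ for each $q>2$. Consequently,

$$d_{\rm TV}\lesssim D^{-1/2}\|\Lambda^{1/2}\|_q .$$

If $\tau\ge1$, Lemma 1(a) bounds the last norm for $q=3$, which proves (b).

If $\tau=0$, the same lemma bounds it by $C\epsilon^{1/q-1/2}$. Replace $\epsilon$ by $\max(\epsilon,D^{-3})$. By (19) and Lemma 3, this costs $O(D^{-1/2})$. Taking $q$ close to $2$ proves (c). □

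## Appendix D: Proof of Theorem 2

### A. The Upper Bound

We may assume that $D$ is large. If $n\le D^{1/32}$, replace $\epsilon$ by $\max(\epsilon,D^{-1/8})$. Then (18), (19) and Lemma 3 give $\Delta\lesssim D^{-1/96}$. If $\kappa_0\le n^{1/6}$, then (18) and $D\ge n$ give $\Delta\lesssim D^{-1/4}$.

In the remaining case $n$ is large, and

$$D^{1/32}<n\le D,\qquad\epsilon\le2n^{5/6},\qquad\tau\le n^{11/12}.$$

Put $J=\lfloor n^{1/20}\rfloor$, $K=(\ln n)^3$ and $\eta=(\ln\ln n/\ln n)^{1/3}$. We must show that $\Delta\lesssim\eta$.

**Step 1: Lower bounds on the variance.** For $j\le J$ and $\mu\ge m-j$, (13) and (14) give $jg_{\mu,\mu+j}\ge1-O(n^{-1/30})$. Hence $c_j\ge1/(4j)$ for $j\le J$. As $S_j$ is nonincreasing,

$$S_1\le4\sigma^2,\qquad S_J\lesssim\sigma^2/\ln n. \tag{20}$$

**Step 2: Lowering the SNR.** Let $\epsilon'=\max(\epsilon,K^2/n)$. By (10) and (14), the weights $e_j$ of $f_\epsilon-f_{\epsilon'}$ satisfy $e_j\le\min(j,m)/j^2$. They also satisfy $e_j\lesssim jK^2/n^2$ for $j\le m/2$. Splitting the sum at $n/K$ and at $m$ gives $\sum_je_j\lesssim\ln K$. By (20),

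$$\operatorname{Var}(F_\epsilon-F_{\epsilon'})\lesssim S_1J^2K^2/n^2+S_J\ln K\lesssim\eta^3\sigma^2. \tag{21}$$

**Step 3: A martingale for one subcarrier.** Let $h_1,\dots,h_m$ be the rows of $H$. Let $E_i$ denote conditioning on the first $i$ rows, and put $W_i=\sum_{l\le i}h_l^\dagger h_l$. Starting from $\epsilon_m=\epsilon'$, define backwards

$$A_i=\epsilon_i(\epsilon_iI_n+W_{i-1})^{-1},\qquad d_i=\epsilon_i+E\operatorname{tr}A_i,\qquad\epsilon_{i-1}=\epsilon_i(1+1/d_i).$$

The kernel of $W_{i-1}$ has dimension $\tau_i=n-i+1$, so $d_i\ge\tau_i>m-i$.

For a second lower bound, use the Sherman–Morrison formula:

$$n-\operatorname{tr}A_i=\sum_{l<i}\frac{y_l}{1+y_l},\qquad y_l=\frac{h_lA_i^{(l)}h_l^\dagger}{\epsilon_i},$$

where $A_i^{(l)}$ is $A_i$ with row $l$ omitted. Interlacing gives $\operatorname{tr}A_i^{(l)}\le\operatorname{tr}A_i+1$. With $a=E\operatorname{tr}A_i$, Jensen's inequality gives $n-a\le n(a+1)/(d_i+1)$. Hence $(d_i+1)^2\ge n\epsilon_i\ge K^2$, and

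$$d_i\gtrsim K+m-i. \tag{22}$$

Define

$$\xi_i=\frac{h_iA_ih_i^\dagger-\operatorname{tr}A_i}{d_i},\qquad\zeta_i=\frac{\operatorname{tr}A_i-E\operatorname{tr}A_i}{d_i},\qquad U_i=\xi_i+\zeta_i .$$

Then $E_{i-1}\xi_i=0$ and $E_{i-1}\xi_i^2=\operatorname{tr}A_i^2/d_i^2$. Lemma 1(b) and the equivalence of moments of Gaussian quadratic forms give $\|\zeta_i\|_q\le C_q/d_i$ and $\|\xi_i\|_q\le C_qd_i^{-1/2}$.

Let $Y_i=\ln\det(\epsilon_iI_n+W_i)$. Then $Y_0$ and $Y_m-f_{\epsilon'}$ are constants, and

$$Y_i-Y_{i-1}=\ln(d_i/\epsilon_i)+\ln(1+U_i)-\ln\det(I+A_i/d_i).$$

We expand the last two terms to second order. On the event $U_i\ge-1/2$, the remainder for $\ln(1+U_i)$ is $O(|U_i|^3)$. The complementary event has probability $O(d_i^{-8})$. Since $A_i$ has eigenvalue one, $1+U_i\ge|z|^2/d_i$ for some $z\sim\mathcal{CN}(0,1)$. So this event contributes $O(d_i^{-2}\ln d_i)$ in $L^2$. The terms linear in $\zeta_i$ cancel, leaving

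$$Y_i-Y_{i-1}=\text{const}+\xi_i-\tfrac12(\xi_i^2-E_{i-1}\xi_i^2)+R_i,\qquad\|R_i\|_2\lesssim d_i^{-3/2}.$$

The terms $\xi_i^2-E_{i-1}\xi_i^2$ are orthogonal, with norms $O(1/d_i)$. Put $M_i=\sum_{l\le i}\xi_l$. Summing and using (22), we get

$$\operatorname{Var}(f_{\epsilon'}-M_m)\lesssim1/K. \tag{23}$$

All these functions are phase invariant. Put $\mathcal M=\operatorname{av}_kM_m(H_k)$. Then (9), (20), (21) and (23) give

$$\operatorname{Var}(F_\epsilon-\mathcal M)\lesssim\eta^3\sigma^2. \tag{24}$$

**Step 4: Two subcarriers.** Let $H,H'$ have squared correlation $r=1-t>0$. Put $X_i=\operatorname{tr}(A_iA_i')\ge0$, where $A_i'=A_i(H')$. We claim that

$$\Omega(t):=\sum_i\frac{E|X_i-EX_i|}{d_i^2}\lesssim\begin{cases}1&\text{for all }t,\\1/K&\text{for }t\ge n^{-1/4}.\end{cases} \tag{25}$$

Fix an integer $0\le b\le m$. We give two estimates for the terms $i\le m-b$, and one for the terms $i>m-b$.

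Let $\hat H$ consist of the first $i-1$ rows of $H$, and put $B=(\epsilon_iI+\hat H\hat H^\dagger)^{-1}\hat H$. The differential of $A_i$ is

$$dA_i=-B^\dagger(d\hat H)A_i-A_i(d\hat H)^\dagger B .$$

*First estimate.* The squared gradient of $X_i$ in $\hat H$ is $O(\Lambda\operatorname{tr}A_i)$, and symmetrically for $H'$. For $\tau_i\ge4$, the Poincaré inequality and Lemma 1 give $\operatorname{Var}X_i\lesssim nd_i/\tau_i^2$. So for $b\ge4$, the terms $i\le m-b$ contribute at most

$$C\sqrt n\sum_{i\le m-b}\tau_i^{-5/2}\lesssim\sqrt n\,b^{-3/2}. \tag{26}$$

*Second estimate.* Apply (9) entrywise and use $1-r^j\le jt$. This gives

$$E|A_i-A_i'|^2\lesssim tE|\nabla A_i|^2\lesssim tE[Z\operatorname{tr}A_i],\qquad Z=\operatorname{tr}(\epsilon_iI+\hat H\hat H^\dagger)^{-1}=\frac{\operatorname{tr}A_i-\tau_i}{\epsilon_i}.$$

The inverse Wishart mean gives $EZ\le(i-1)/\tau_i$. Lemma 1(b) gives $\operatorname{Cov}(Z,\operatorname{tr}A_i)\le1/\epsilon_i\le n$. Thus $E|A_i-A_i'|^2\lesssim tnd_i/\tau_i$.

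Now $2X_i=\operatorname{tr}A_i^2+\operatorname{tr}A_i'^2-|A_i-A_i'|^2$. Using Lemma 1(b) again, the terms $i\le m-b$ contribute at most

$$C\sum_{i\le m-b}\Big(\frac1{d_i^2}+\frac{tn}{\tau_i^2}\Big)\lesssim\frac1K+\frac{tn}{b+1}. \tag{27}$$

*The last $b$ rows.* For centered phase-invariant $u$, the quantity $N_r(u)=(E[u(H)u(H')])^{1/2}$ is a norm by (9), and $N_r(u)^2\le r\|u\|_2^2$. Orthogonality of the martingale increments gives

$$N_r(M_m-M_{m-b})^2=r\sum_{i>m-b}\frac{EX_i}{d_i^2}.$$

By (23), $M_m-M_{m-b}$ differs from $f_{\epsilon'}-E_{m-b}f_{\epsilon'}$ by $O(K^{-1/2})$ in $L^2$. The latter function consists of the Hermite terms of $f_{\epsilon'}$ that involve one of the last $b$ rows. A term of degree $2j$ involves at most $2j$ rows, and $f_{\epsilon'}$ is symmetric in the rows. Since its weights are at most $1/j$ by (6),

$$N_r(f_{\epsilon'}-E_{m-b}f_{\epsilon'})^2\le\frac bm\sum_j2r^j=\frac{2br}{mt}.$$

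Because $X_i\ge0$, the terms $i>m-b$ contribute at most

$$2\sum_{i>m-b}\frac{EX_i}{d_i^2}\lesssim\frac b{nt}+\frac1K. \tag{28}$$

For any $t$, take $b=\min(m,\lfloor tn\rfloor)$ in (27) and (28), omitting empty sums. For $t\ge n^{-1/4}$, take $b=\lceil\sqrt n\rceil$ in (26) and (28). This proves (25).

**Step 5: Gaussian replacement.** Reveal the rows of all taps simultaneously. Then $\mathcal M$ is the sum of the martingale differences $\Xi_i=\operatorname{av}_k\xi_i(H_k)$. Their conditional variances are

$$V_i=d_i^{-2}\operatorname{av}_k\operatorname{av}_\ell|\rho_{k-\ell}|^2\operatorname{tr}\big(A_i(H_k)A_i(H_\ell)\big).$$

A pair of subcarriers with $t<n^{-1/4}$ has $r^J\ge1/2$. So such pairs make up a fraction of at most $2S_J$ of all pairs. By (25) and (20),

$$\sum_iE|V_i-EV_i|\lesssim S_1/K+S_J\lesssim\sigma^2/\ln n. \tag{29}$$

Conditionally on the earlier rows, $\Xi_i$ is a centered Gaussian quadratic form. Moreover, $V_i\le S_1d_i^{-2}\operatorname{av}_k\operatorname{tr}A_i(H_k)$. Therefore

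$$\sum_i\big(E|\Xi_i|^3+(EV_i)^{3/2}\big)\lesssim S_1^{3/2}\sum_id_i^{-3/2}\lesssim\sigma^3K^{-1/2}. \tag{30}$$

Replace $\Xi_m,\dots,\Xi_1$ in turn by independent Gaussians of variances $EV_i$. For a smooth function $\psi$, Taylor's formula bounds the total change in $E\psi$ by a constant times $\|\psi''\|_\infty$ times (29), plus a constant times $\|\psi'''\|_\infty$ times (30).

Take $\psi$ to be a step function smoothed over a width $\eta\sigma$. By (24), $\operatorname{Var}\mathcal M$ is comparable to $\sigma^2$, so

$$\Delta(\mathcal M)\lesssim\eta+\frac1{\eta^2\ln n}+\frac1{\eta^3\sqrt K}\lesssim\eta .$$

Lemma 3 and (24) complete the proof of (8).

### B. The Converse

Suppose that $\Delta\to0$ along a sequence with $D\le D_0$. Passing to a subsequence, we may fix $m,n$ and assume that $w_*$ converges, and that $\epsilon$ converges in $[0,\infty]$. Constants may now depend on the sequence.

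*Case 1: $w_*\to0$.* We first note that

$$\sum_jc_j\lesssim c_1,\qquad\sum_jc_j\min(1,4jw_*)=o(c_1). \tag{31}$$

For $\epsilon\le1$, this follows from (6). For $\epsilon\ge1$, it follows from (6) and

$$\sum_jjc_j=E\sum_a\frac{\lambda_a}{(\epsilon+\lambda_a)^2}\le\frac{mn}{\epsilon^2}.$$

Let $H[p_*]$ be a strongest tap, and let $F'$ be the conditional expectation of $F$ given the other taps. Define $\rho'_d$ and $S_j'$ as in (1) and (3), omitting the term $p_*$. By (9), the degree-$2j$ part of $F-F'$ has variance $c_j(S_j-S_j')$.

Since $|\rho_d-\rho_d'|=w_*$, for $j\ge2$ we have

$$|\rho_d|^{2j}-|\rho_d'|^{2j}\le2jw_*(|\rho_d|^2+|\rho_d'|^2).$$

Hence $S_j-S_j'\le S_1\min(1,4jw_*)$. By (31), the parts with $j\ge2$ have total variance $o(\sigma^2)$.

The part with $j=1$ is a multiple of $|H[p_*]|^2-mn$. Its variance is $c_1w_*^2\gtrsim\sigma^2$, by (31) and $D\le D_0$. It is independent of $F'$. Thus a subsequential limit of $\tilde F$ is the sum of two independent variables, one of which is a nondegenerate centered Gamma variable. By Cramér's decomposition theorem, such a sum is not Gaussian. This is a contradiction.

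*Case 2: $w_*$ is bounded below.* Now $\sigma\gtrsim1/(1+\epsilon)$ by (6).

If $\epsilon\to\infty$, note that $F-m\ln\epsilon$ is nonnegative with mean at most $mn/\epsilon$. So $\tilde F\ge-C$, which contradicts $\Delta\to0$.

If $\epsilon$ stays bounded, then $EF\ge E\ln\det HH^\dagger\ge-C$. Concavity and Parseval's identity give

$$F\le m\ln(\epsilon+Q/m),\qquad Q=\sum_pw_p|H[p]|^2 .$$

By convexity, $Ee^{Q/2}\le2^{mn}$. Hence $P(\tilde F>x)\le C\exp(-ce^{cx})$ for $x>0$, uniformly along the sequence. This again excludes a Gaussian limit. □

## Appendix E: Proof of Theorem 4

As $\gamma\to0$, $\tilde F$ converges in $L^2$ to the standardization of $\sum_pw_p|H[p]|^2$. Its cumulants are

$$\chi_r=\frac{(r-1)!\,mn\sum_pw_p^r}{(mnS_1)^{r/2}}.$$

For the flat square channel as $\gamma\to\infty$, $F$ converges in $L^2$ to $\ln\det HH^\dagger$. This is distributed as a sum of logarithms of independent Gamma variables with shapes $1,\dots,n$. Its variance $s^2$ is of order $\ln n$, and its standardized cumulants satisfy

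$$|\chi_r|=(r-1)!\,s^{-r}\sum_{j=1}^n\sum_{i\ge j}i^{-r}.$$

For $r\ge3$, the double sum lies between $1$ and $2$.

Both limits have continuous laws, so $\Delta$ converges to $\Delta(X)$, where $X$ is the standardized limit. Put $\eta=D^{-1/2}$ in the first case and $\eta=1/s$ in the second. In both cases $|\chi_3|\lesssim\eta$, and $|\chi_r|\lesssim(r-1)!\,|\chi_3|\eta^{r-3}$ for $r\ge3$. Hence, for $|t|\le1$ and small $\eta$,

$$Ee^{\imath tX}=e^{-t^2/2}\big(1-\imath\chi_3t^3/6+O(\eta|\chi_3|)\big).$$

Let $Z\sim\mathcal N(0,1)$. Fix a real Schwartz function $h$ with Fourier transform supported in $[-1,1]$ and $Eh'''(Z)\ne0$. Fourier inversion gives $|Eh(X)-Eh(Z)|\gtrsim|\chi_3|$ for small $\eta$. Integration by parts bounds the left side by $\Delta(X)\int|h'|$. Thus $\Delta(X)\gtrsim|\chi_3|$, which gives both assertions. □
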